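\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ec}{\varepsilon_{\mathrm c}}
\renewcommand{\phi}{\varphi}

\title[Optimal paths and critical viscosity]{Optimal paths and critical
viscosity for the quasi-potential of the Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quasi-potential of the equation $u_t+(u(1-u))_x=\eps u_{xx}$ on
$[0,1]$, with boundary values $0<\rho_0<\rho_1<1$. Bertini, De Sole, Gabrielli,
Jona-Lasinio and Landim identified it with the value of a static variational
problem. We prove that the optimal paths are in one-to-one correspondence with
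the static minimizers, as they conjectured, and that their number is finite. We
then show that uniqueness is lost at a single critical viscosity $\ec$: every
profile is reached by exactly one optimal path if and only if $\eps\ge\ec$.
The number $\ec$ is given by a Sturm--Liouville extremal problem. We estimate it
within a factor seven for all boundary values, and we find its exact
asymptotics when the difference of the boundary chemical potentials is small
or large.
\end{abstract}

\maketitle

\section{Introduction}

In the Freidlin--Wentzell theory \cite{FW}, the invariant measure of a dynamical
system perturbed by a weak noise is described by the quasi-potential. This is
the least action of a path leading from the equilibrium to a given state, and the
minimizing paths tell how a rare fluctuation is produced. If the system is not
of gradient type, a state may be reached by several optimal paths. The
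quasi-potential then has a corner at that state, see \cite{DD} for the finite
dimensional theory.

The dynamical system considered here is the viscous Burgers equation
\begin{equation}\label{burgers}
u_t+f(u)_x=\eps u_{xx}\,,\qquad u(t,0)=\rho_0\,,\quad u(t,1)=\rho_1\,,
\end{equation}
where $f(u)=u(1-u)$. The action is the large deviation functional of the boundary
driven weakly asymmetric exclusion process \cite{BLM}, so that the
quasi-potential is a non-equilibrium free energy \cite{MFT02,MFT15}. Let
$\phi_i=\log[\rho_i/(1-\rho_i)]$ be the chemical potentials of the reservoirs.
When $\eps(\phi_1-\phi_0)\notin(0,1)$ the quasi-potential is convex and has been
computed in \cite{BGL,ED}. We are concerned with the remaining regime,
\begin{equation}\label{regime}
0<\rho_0<\rho_1<1\,,\qquad 0<\eps<\eps_0:=1/(\phi_1-\phi_0)\,.
\end{equation}

In this regime Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{B}
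proved that the quasi-potential at $\rho$ is, up to a constant, the minimum of
an explicit non-convex functional $\mc G(\rho,\cdot)$. They also constructed
optimal paths from its minimizers. Two questions were left open.

The first is whether the construction gives all the optimal paths. In \cite{B}
this is supported by a heuristic argument, and uniqueness of the optimal path
is not obtained even when the static minimizer is unique.

The second is where the corners, called Lagrangian phase transitions in
\cite{LPT}, first appear. It is shown in \cite{B}, by two perturbation
arguments, that the static minimizer is always unique for $\eps$ close to
$\eps_0$ and is sometimes not unique for $\eps$ close to $0$. The intermediate
range is not covered. Aminov, Bunin and Kafri \cite{ABK} explored it numerically
on some finite dimensional families of profiles, and observed that a minimal
field $1/\eps$ is needed. They also found three competing paths numerically,
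and arbitrarily many in the limit $\eps=0$. Optimal paths for the inviscid
equation are studied in \cite{Ba}.

We answer both questions in the whole regime \eqref{regime}. We first refine
the main theorem of \cite{B} to an identity: the action of an arbitrary path is
the quasi-potential of its endpoint plus an explicit square. From it we deduce
the one-to-one correspondence between optimal paths and static minimizers, with
no regularity assumption on the path or on its endpoint. We next prove that
there is a single critical viscosity $\ec$, give a variational formula for it,
and show that uniqueness still holds at $\eps=\ec$. We do not have a closed
expression for $\ec$. We prove however that
\[
\max\{4,\phi_1-\phi_0\}\;<\;\frac{\rho_1-\rho_0}{\ec}\;\le\;4+6(\phi_1-\phi_0)
\]
for all boundary values, and that the lower bound is asymptotically exact both
as $\phi_1-\phi_0\to0$ and as $\phi_1-\phi_0\to\infty$.

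\section{Notation and results}

We assume \eqref{regime} throughout and set
\[
\delta:=\rho_1-\rho_0\,,\qquad
\Delta:=\phi_1-\phi_0=\int_{\rho_0}^{\rho_1}\frac{dr}{f(r)}\,.
\]
Let $s(r)=r\log r+(1-r)\log(1-r)$ and $\theta(z)=e^z/(1+e^z)$. Then $s''=1/f$,
$\theta$ is the inverse of $s'$, and $\theta'=f\circ\theta$. The stationary
solution of \eqref{burgers} is denoted by $\bar\rho$, and
$\bar\phi:=s'(\bar\rho)$. The dependence on $\eps$ is displayed only when
$\eps$ varies.

\subsection*{The action functional}

Let $M=\{\rho\in L^\infty([0,1]):0\le\rho\le1\}$, with the weak* topology. Let
$M^o$ be the set of $\rho\in C^2([0,1])$ such that $0<\rho<1$, $\rho(0)=\rho_0$
and $\rho(1)=\rho_1$. We write $\langle\cdot,\cdot\rangle$ for the inner product
of $L^2([0,1])$ and $\iint$ for space-time integrals.

The action $I_{[T_1,T_2]}(u)$ of $u\in C([T_1,T_2];M)$ is infinite unless
$u_x\in L^2$. In that case it is the supremum of
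\[
-\iint\big[uH_t+f(u)H_x+\eps uH_{xx}+\eps f(u)H_x^2\big]
+\eps\int_{T_1}^{T_2}\big[\rho_1H_x(t,1)-\rho_0H_x(t,0)\big]dt
\]
over the smooth $H$ vanishing on the boundary of $[T_1,T_2]\times[0,1]$.

We shall use an equivalent expression. Call $j\in L^2([T_1,T_2]\times[0,1])$ a
\emph{current} for $u$ if $u-\bar\rho\in L^2([T_1,T_2];H^1_0)$ and $u_t+j_x=0$ in
the sense of distributions. With the convention $0/0=0$, set
\[
\mc A(u,j):=\frac1{4\eps}\iint\frac{[\,j+\eps u_x-f(u)]^2}{f(u)}\,.
\]
An integration by parts and Young's inequality give
$I_{[T_1,T_2]}(u)\le\mc A(u,j)$. By \cite{BLM}, see \cite[Theorem 2.1]{B}, the
action is lower semicontinuous, and a path of finite action has a current
$j=f(u)-\eps u_x+2\eps f(u)E$ with $I_{[T_1,T_2]}(u)=\eps\iint f(u)E^2$. Thus
\begin{equation}\label{current}
I_{[T_1,T_2]}(u)=\min_j\mc A(u,j)\,.
\end{equation}
In particular the action is additive over adjacent time intervals. The
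minimizer in \eqref{current} is unique by strict convexity, and we call it the
\emph{optimal current}.

Let $\mc U$ be the set of $u\in C((-\infty,0];M)$ such that $u(t)\to\bar\rho$ as
$t\to-\infty$, and let $I(u)=\lim_{T\to\infty}I_{[-T,0]}(u)$. The
\emph{quasi-potential} is
\begin{equation}\label{qp}
V(\rho):=\inf\{I(u):u\in\mc U,\ u(0)=\rho\}\,.
\end{equation}
A minimizer for \eqref{qp} is called an \emph{optimal path} to $\rho$.

\subsection*{The static problem}

Let $\mc F$ be the set of functions $\phi(x)=\phi_0+\nu([0,x])$, where $\nu$ is a
positive measure of mass $\Delta$ on $[0,1]$. It is compact for the weak
convergence of measures. For $\rho\in M$ and $\phi\in\mc F$ let
\[
\mc G(\rho,\phi):=\int_0^1\big[s(\rho)+s(\eps\phi_x)+(1-\rho)\phi
-\log(1+e^\phi)\big]\,dx
\]
if $\nu$ has a density $\phi_x\le1/\eps$, and $\mc G(\rho,\phi):=+\infty$
otherwise. Denote by $\ms F(\rho)$ the set of minimizers of $\mc G(\rho,\cdot)$.
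The Euler--Lagrange equation is $\mc R(\phi)=\rho$, where
\begin{equation}\label{R}
\mc R(\phi):=1-\theta(\phi)-\frac{\eps\phi_{xx}}{\phi_x(1-\eps\phi_x)}
=1-\theta(\phi)-\eps\big[s'(\eps\phi_x)\big]_x\,.
\end{equation}
Let $\Sigma$ be the set of $\phi\in W^{2,\infty}([0,1])$ such that
$\phi(0)=\phi_0$, $\phi(1)=\phi_1$, $0<\eps\phi_x<1$ on $[0,1]$, and
$\mc R(\phi)\in M$. The set of critical points of $\mc G(\rho,\cdot)$ is
$\ms P(\rho):=\{\phi\in\Sigma:\mc R(\phi)=\rho\}$.

For $\phi\in\Sigma$ let $\psi=\psi^\phi$ be the solution to
\begin{equation}\label{psi}
\psi_t=\eps\psi_{xx}+[2\theta(\psi)-1]\,\psi_x(1-\eps\psi_x)
\end{equation}
with boundary values $\phi_0,\phi_1$ and $\psi(0)=\phi$. Equivalently,
$\theta(\psi)$ solves \eqref{burgers} with initial datum $\theta(\phi)$. Set
\[
v^\phi(t):=\mc R(\psi^\phi(t))\,,\qquad u^\phi(-t):=v^\phi(t)\,,\qquad t\ge0\,.
\]

We rely on the following results of \cite{B}.
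\begin{itemize}
\item[(A)] For each $\rho\in M$ we have
$\varnothing\ne\ms F(\rho)\subset\ms P(\rho)$, and
$\ms F(\bar\rho)=\{\bar\phi\}$. The set $\Sigma$ is bounded in $W^{2,\infty}$,
and $\eps\phi_x$ is bounded away from $0$ and $1$ uniformly over $\Sigma$.
See \cite[Theorem 2.2, Proposition 4.1]{B} and the remark after
\cite[Lemma 4.2]{B}.
\item[(B)] $V(\rho)=\min\mc G(\rho,\cdot)-\mc G(\bar\rho,\bar\phi)$, and $V$ is
continuous for the strong topology of $L^1$. If $u\in\mc U$ has finite action,
then $u(t)\to\bar\rho$ in $L^2$ as $t\to-\infty$.
See \cite[Theorems 2.2, 2.3, Lemma 5.2]{B}.
\item[(C)] Let $\phi\in\Sigma$. For $t>0$ the function $\psi=\psi^\phi$ is
smooth, $0<\eps\psi_x<1$, and $v=v^\phi$ solves
\begin{equation}\label{adj}
v_t=\eps v_{xx}+\big[f(v)(1-2\eps\psi_x)\big]_x\,,\qquad
v(t,0)=\rho_0\,,\quad v(t,1)=\rho_1\,.
\end{equation}
As $t\to\infty$, $\psi(t)\to\bar\phi$ in $C^3$. If $\rho=\mc R(\phi)$ belongs to
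$M^o$, then $0<v<1$ and
$I(u^\phi)=\mc G(\rho,\phi)-\mc G(\bar\rho,\bar\phi)$.
See \cite[Lemmata 5.4, 5.5, 5.7]{B}. Equation \eqref{adj} follows from
\eqref{R} and \eqref{psi} by differentiation, and does not require $\rho\in M^o$.
\end{itemize}

\subsection*{Characterization of the optimal paths}

The first result gives the exact difference between the action of a path and
the increment of the quasi-potential along it. The path may cross, or run
inside, the set where $V$ is not differentiable.

\begin{theorem}\label{t:id}
Let $u\in C([T_1,T_2];M)$ have finite action and let $j$ be its optimal current.
Then $t\mapsto V(u(t))$ is absolutely continuous and, for every choice of
$\phi(t)\in\ms F(u(t))$,
\begin{equation}\label{id}
I_{[T_1,T_2]}(u)=V(u(T_2))-V(u(T_1))+\frac1{4\eps}\int_{T_1}^{T_2}\!dt\int_0^1\!dx\,
\frac{[\,j-\eps u_x-f(u)(1-2\eps\phi_x)]^2}{f(u)}\,.
\end{equation}
If $u\in\mc U$ and $I(u)<\infty$, the same holds with $T_1=-\infty$ and
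$V(u(T_1))$ replaced by $0$.
\end{theorem}

For a smooth quasi-potential, \eqref{id} is the time reversal relation of
\cite{MFT02}, see also \cite{SSEP,BGL}. The next theorem settles the conjecture
stated after \cite[Theorem 2.3]{B}.

\begin{theorem}\label{t:bij}
Fix $\rho\in M$.
\begin{itemize}
\item[(i)] The map $\phi\mapsto u^\phi$ is a bijection from $\ms F(\rho)$ onto
the set of optimal paths to $\rho$.
\item[(ii)] If $\phi\in\ms F(\rho)$ and $t>0$, then
$\ms F(u^\phi(-t))=\{\psi^\phi(t)\}$.
\end{itemize}
\end{theorem}

Thus an optimal path can meet a point of non-uniqueness only at its final time.

\subsection*{The critical viscosity}

Let $\mc J$ be the set of functions $J$ on $[\rho_0,\rho_1]$ such that
\[
0<J<f\,,\qquad \frac{J(r)}r\ \text{is non-increasing}\,,\qquad
\frac{J(r)}{1-r}\ \text{is non-decreasing}\,.
\]
The two monotonicity conditions mean that $J$ is Lipschitz and
$-1/(1-r)\le J'/J\le1/r$. For $J\in\mc J$ and $\xi\in H^1_0([\rho_0,\rho_1])$ set
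\[
\mc L(J):=\int_{\rho_0}^{\rho_1}\frac{dr}{f-J}\,,\qquad
Q_J(\xi):=\int_{\rho_0}^{\rho_1}\Big[\frac{f^2}{J}\,(\xi')^2
-\frac{f}{f-J}\,\xi^2\Big]dr\,.
\]
We call $J$ \emph{stable} if $Q_J(\xi)>0$ for all $\xi\neq0$, and \emph{unstable}
otherwise. These notions do not involve $\eps$. Define $\ec=\ec(\rho_0,\rho_1)$ by
\begin{equation}\label{ec}
1/\ec:=\inf\{\mc L(J):J\in\mc J\text{ is unstable}\}\,.
\end{equation}
Finally, let $N(\eps)$ be the supremum over $\rho\in M$ of the number of optimal
paths to $\rho$.

\begin{theorem}\label{t:crit}
The infimum in \eqref{ec} is attained and $0<\ec<\eps_0$. Moreover:
\begin{itemize}
\item[(i)] If $\ec\le\eps<\eps_0$, then for every $\rho\in M$ the set
$\ms P(\rho)$ is a singleton and there is exactly one optimal path to $\rho$.
\item[(ii)] If $0<\eps<\ec$, there are at least two optimal paths to some
$\rho\in M^o\cap C^\infty$.
\item[(iii)] $N(\eps)<\infty$ for each $\eps\in(0,\eps_0)$, and
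$N(\eps)\to\infty$ as $\eps\downarrow0$.
\end{itemize}
\end{theorem}

In particular, multiple critical points and multiple minimizers appear at the
same viscosity. By (B) and \cite[Proposition 4.6]{B}, $V$ is G\^ateaux
differentiable at $\rho\in M^o$ exactly when $\ms F(\rho)$ is a singleton. Hence
$V$ is G\^ateaux differentiable on all of $M^o$ if and only if $\eps\ge\ec$.

\begin{theorem}\label{t:est}
There is a universal constant $C$ such that, for all $0<\rho_0<\rho_1<1$,
\[
\max\{4,\Delta\}\;<\;\frac{\delta}{\ec}\;\le\;
4+\Delta+\min\big\{5\Delta\,,\;C\log(1+\Delta)\big\}\,.
\]
Consequently, uniformly in the boundary values, $\ec\sim\delta/4$ as
$\Delta\to0$ and $\ec\sim\delta/\Delta$ as $\Delta\to\infty$.
\end{theorem}

For instance, the static critical point is unique whenever
$\rho_1-\rho_0\le4\eps$, and the constant $4$ cannot be increased.

\section{Geometric picture}

This section is only a guide to the proofs, and nothing in it is used later.

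In the Hamiltonian description of \cite{B,LPT}, the set $\Sigma$ parametrizes the
extremals issuing from $\bar\rho$, and $\mc R:\Sigma\to M$ gives their
endpoints. Thus $\mc R$ is analogous to the exponential map of a Riemannian
manifold. Degenerate critical points of $\mc G(\rho,\cdot)$ correspond to
conjugate points, and the profiles at which an extremal stops being optimal
correspond to the cut locus.

To compare different viscosities, we describe $\phi\in\Sigma$ by the Burgers
current of the increasing profile $\theta(\phi)$, regarded as a function $J$ of
the density. In this parametrization $\eps$ enters only through the condition
$\mc L(J)=1/\eps$. Multiplying $J$ by a constant larger than one preserves the
constraint $0\le\rho\le1$, lowers the viscosity, and lowers the second
variation. Once conjugate points exist, they therefore exist for all smaller
viscosities.

An extremal that is not minimizing has crossed the cut locus. In Riemannian
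geometry the points reached by two minimizing geodesics are dense in the cut
locus \cite{Bi}. The proof of Theorem~\ref{t:crit} (ii) is modelled on this
fact. It reduces to a one-dimensional argument because the lowest eigenvalue of
a Sturm--Liouville problem is simple.

\section{The static variational problem}

\subsection*{Parametrization of the critical points}

We endow $\Sigma$ with the $C^1$ topology.

\begin{lemma}\label{l:comp}
The set $\Sigma$ is compact and $\mc R:\Sigma\to M$ is continuous. If
$\rho^n\to\rho$ in $M$ and $\phi^n\in\ms F(\rho^n)$, then every limit point of
$\{\phi^n\}$ belongs to $\ms F(\rho)$.
\end{lemma}

\begin{proof}
The first statement follows from (A), the Ascoli--Arzel\`a theorem, and the second
expression in \eqref{R}. For the second, cancel $\int s(\rho^n)\,dx$ from the
inequality $\mc G(\rho^n,\phi^n)\le\mc G(\rho^n,\tilde\phi)$,
$\tilde\phi\in\mc F$, and pass to the limit.
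\end{proof}

The second variation of $\mc G(\rho,\cdot)$ at $\phi$ does not depend on $\rho$.
It is the quadratic form
\begin{equation}\label{D}
D_\phi(h):=\int_0^1\Big[\frac{\eps^2h_x^2}{f(\eps\phi_x)}
-f(\theta(\phi))\,h^2\Big]dx\,,\qquad h\in H^1_0([0,1])\,.
\end{equation}
Given $\phi\in\Sigma$, let $F=\theta(\phi)$ and define $J$ on $[\rho_0,\rho_1]$ by
\begin{equation}\label{hodo}
J(F)=f(F)-\eps F_x=f(F)(1-\eps\phi_x)\,.
\end{equation}

\begin{lemma}\label{l:hodo}
The map $\phi\mapsto J$ is a bijection from $\Sigma$ onto
$\{J\in\mc J:\mc L(J)=1/\eps\}$, and
\begin{equation}\label{RJ}
\mc R(\phi)=F+f(F)\,\frac{J'(F)}{J(F)}\,,\qquad D_\phi(\xi\circ F)=\eps\,Q_J(\xi)\,.
\end{equation}
If $J^n,J\in\mc J$ and $J^n\to J$ uniformly, then the corresponding viscosities
converge, the functions $\phi^n$ converge in $C^1$, and the profiles
$\mc R(\phi^n)$ converge in $M$.
\end{lemma}

\begin{proof}
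By \eqref{hodo} and \eqref{R},
\[
[\log J(F)]_x=(1-2F)\phi_x-\frac{\eps\phi_{xx}}{1-\eps\phi_x}
=\phi_x\,[\mc R(\phi)-F]\,.
\]
Since $F_x=f(F)\phi_x$, this is the first identity in \eqref{RJ}. It shows that
$0\le\mc R(\phi)\le1$ is equivalent to $-1/(1-r)\le J'/J\le1/r$. The condition
$0<\eps\phi_x<1$ is equivalent to $0<J<f$. The function $F$ is recovered from
$J$ by
\begin{equation}\label{inv}
x=\eps\int_{\rho_0}^{F(x)}\frac{dr}{f-J}\,,
\end{equation}
and $F(1)=\rho_1$ amounts to $\mc L(J)=1/\eps$. The change of variables $r=F(x)$
in \eqref{D} gives the second identity in \eqref{RJ}. The last statement follows
from \eqref{inv}, \eqref{hodo} and the second expression in \eqref{R}.
\end{proof}

\begin{lemma}\label{l:scale}
The infimum in \eqref{ec} is attained, and $0<\ec<\eps_0$. For a minimizer $J$
the lowest eigenvalue of $Q_J$ is zero. If $\eps<\ec$, there are $\phi\in\Sigma$
and $h\in H^1_0$ such that $D_\phi(h)<0$.
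\end{lemma}

\begin{proof}
Let $J\in\mc J$ and $\lambda_*=\min f/J>1$. Then $\lambda J\in\mc J$ for
$\lambda\in(0,\lambda_*)$. On this interval $Q_{\lambda J}(\xi)$ is strictly
decreasing for $\xi\ne0$, while $\mc L(\lambda J)$ increases strictly and
continuously from $\Delta$ to $\infty$. The divergence holds because
$f-\lambda_*J$ is Lipschitz and has a zero.

For $\mu\in(\rho_0,\rho_1)$ and $\lambda\in(0,1)$ the function
$\lambda\min\{(1-\mu)r,\mu(1-r)\}$ belongs to $\mc J$. If $\xi(\mu)\neq0$, its
quadratic form at $\xi$ tends to $-\infty$ as $\lambda\uparrow1$. Thus unstable
functions exist.

Let $J^n$ be a minimizing sequence. Since $\log J^n$ is uniformly Lipschitz, a
subsequence converges uniformly to a Lipschitz function $J\le f$ which is either
positive or identically zero. In the second case $J^n$ would be stable for large
$n$, by Poincar\'e's inequality. Fatou's lemma gives $\int(f-J)^{-1}<\infty$,
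whence $J<f$. Therefore $J\in\mc J$ and $1/\ec=\mc L(J)>\Delta$. By continuity,
the lowest eigenvalue of $Q_J$ is not positive. It is not negative, since
otherwise $\lambda J$ would be unstable for some $\lambda<1$.

If $\eps<\ec$, choose $\lambda>1$ with $\mc L(\lambda J)=1/\eps$. Then
$Q_{\lambda J}$ takes a negative value, and Lemma~\ref{l:hodo} gives the last
statement.
\end{proof}

\subsection*{Counting the critical points}

We use the shooting method, as was done for the symmetric exclusion process in
\cite{DLS}. For $\rho\in M$ and $p\in\bb R$, solve on $[0,1]$
\begin{equation}\label{shoot}
\eps\phi_x=\theta(P)\,,\qquad \eps P_x=1-\theta(\phi)-\rho\,,\qquad
\phi(0)=\phi_0\,,\quad P(0)=p\,,
\end{equation}
and set $\Phi_\eps(\rho,p):=\phi(1)-\phi_1$. By \eqref{R}, the zeros of
$\Phi_\eps(\rho,\cdot)$ correspond bijectively to the elements of $\ms P(\rho)$.

\begin{lemma}\label{l:shoot}
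The function $\Phi$ is continuous in $(\eps,\rho,p)$. For fixed $\eps$ there is
$K$ such that $p\,\Phi_\eps(\rho,p)>0$ for all $\rho\in M$ and $|p|\ge K$.
Moreover, the cardinality of $\ms P(\rho)$ is bounded uniformly in $\rho\in M$.
\end{lemma}

\begin{proof}
Take $\phi$ and $P+\eps^{-1}\int_0^x\rho$ as unknowns. The vector field is then
continuous in $x$ and analytic in the unknowns. It depends on $\rho$ only through
its primitive, and convergence in $M$ implies uniform convergence of the
primitives. Hence $\Phi$ is real analytic in $p$, and $\partial_p^k\Phi$ is
continuous in $(\eps,\rho,p)$ for each $k\ge0$.

Since $|P-p|\le1/\eps$, the function $\Phi$ tends to $-\Delta<0$ as
$p\to-\infty$ and to $1/\eps-\Delta>0$ as $p\to+\infty$, uniformly in $\rho$.

Suppose that $\Phi_\eps(\rho^n,\cdot)$ has at least $n$ zeros. By compactness,
along a subsequence $\rho^n\to\rho$ and there is $p\in[-K,K]$ each of whose
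neighborhoods contains an unbounded number of zeros of
$\Phi_\eps(\rho^n,\cdot)$. By Rolle's theorem,
$\partial_p^k\Phi_\eps(\rho,p)=0$ for all $k\ge0$. Then $\Phi_\eps(\rho,\cdot)$
vanishes identically, a contradiction.
\end{proof}

\section{The optimal paths}

We first differentiate $V$ along a path of finite action and prove
Theorem~\ref{t:id}. We then check that each static minimizer produces an optimal
path. For the converse, we combine \eqref{id} with the first variation of the
action.

\subsection*{Decomposition of the action}

\begin{lemma}\label{l:chain}
Let $u$ and $j$ be as in Theorem~\ref{t:id}. Then $u_x^2/f(u)$ and $j^2/f(u)$ are
integrable, $t\mapsto V(u(t))$ is absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{chain}
\frac d{dt}V(u(t))=\int_0^1j\,\Big[\frac{u_x}{f(u)}-\phi_x\Big]dx
\qquad\text{for all }\phi\in\ms F(u(t))\,.
\end{equation}
\end{lemma}

\begin{proof}
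By (A) and (B), $V=\mc E+\mc N$, where
\[
\mc E(\rho)=\int_0^1[s(\rho)-\rho\bar\phi]\,dx\,,\qquad
\mc N(\rho)=\min_{\phi\in\Sigma}\big\{\Lambda(\phi)
-\langle\rho,\phi-\bar\phi\rangle\big\}\,,
\]
and $\Lambda$ collects the terms that do not depend on $\rho$. The minimum is
attained precisely on $\ms F(\rho)$.

For large $n$, let $s_n\in C^2([0,1])$ coincide with $s$ on $[\rho_0,\rho_1]$ and
satisfy $s_n''=\min\{1/f,n\}$. Then $s_n\to s$ uniformly. Define $\mc E_n$ as
$\mc E$, with $s_n$ in place of $s$. Since $s_n'(u)-\bar\phi\in L^2(H^1_0)$ and
$u_t=-j_x\in L^2(H^{-1})$, the usual chain rule gives
\begin{equation}\label{En}
\mc E_n(u(t_2))-\mc E_n(u(t_1))=\int_{t_1}^{t_2}\!\int_0^1
j\,[s_n''(u)u_x-\bar\phi_x]\,dx\,dt\,.
\end{equation}
As $\mc A(u,j)<\infty$, we have $j=-\eps u_x+\sqrt{f(u)}\,q$ with $q\in L^2$.
Using $fs_n''\le1$, we deduce from \eqref{En} that
\[
\eps\iint s_n''(u)u_x^2\le C+\|q\|_{L^2}\Big(\iint s_n''(u)u_x^2\Big)^{1/2},
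\]
with $C$ independent of $n$. By monotone convergence $u_x^2/f(u)$ is integrable,
and then so is $j^2/f(u)$. By dominated convergence, \eqref{En} holds with
$\mc E$ and $1/f$ in place of $\mc E_n$ and $s_n''$.

The functions $\phi-\bar\phi$, $\phi\in\Sigma$, form a bounded subset of $H^1_0$.
Hence $\mc N$ is Lipschitz for the $H^{-1}$ norm, and $\mc N(u(t))$ is
absolutely continuous. Let $t$ be a time at which $\mc N(u(\cdot))$ is
differentiable and $u$ is differentiable in $H^{-1}$ with derivative $-j_x(t)$.
Almost every $t$ has these properties. For each $\phi\in\ms F(u(t))$, the
function $\tau\mapsto\mc N(u(\tau))+\langle u(\tau),\phi-\bar\phi\rangle$ has a
maximum at $t$. Therefore
$\frac d{dt}\mc N(u(t))=-\langle j,\phi_x-\bar\phi_x\rangle$, and \eqref{chain}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:id}]
Fix a time at which \eqref{chain} holds, $u-\bar\rho\in H^1_0$, and
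$(u_x^2+j^2)/f(u)$ is integrable in $x$. Let $\phi\in\ms F(u(t))$. Expanding the
squares,
\begin{equation}\label{squares}
\begin{split}
&\frac{[\,j+\eps u_x-f(u)]^2-[\,j-\eps u_x-f(u)(1-2\eps\phi_x)]^2}{4\eps f(u)}\\
&\qquad=j\Big[\frac{u_x}{f(u)}-\phi_x\Big]-[u_x-f(u)\phi_x]\,(1-\eps\phi_x)\,.
\end{split}
\end{equation}
On the set $\{f(u)=0\}$ we have $u_x=j=0$ a.e., and both sides vanish.

The last term has integral zero, by the computation of
\cite[Proposition 4.1]{B}, which we repeat for $u\in H^1$. Let $F=\theta(\phi)$.
Then $u-F\in H^1_0$ and $\eps\phi_{xx}=(1-F-u)\phi_x(1-\eps\phi_x)$. Since
$(u-F)(1-F-u)=f(u)-f(F)$,
\[
\langle u_x,1-\eps\phi_x\rangle
=\langle u-F,\eps\phi_{xx}\rangle+\langle f(F),\phi_x(1-\eps\phi_x)\rangle
=\langle f(u),\phi_x(1-\eps\phi_x)\rangle\,.
\]
Integrate \eqref{squares} in $x$ and use \eqref{chain}. This shows that, for
a.e.\ $t$, the inner integral in \eqref{id} is independent of the choice of
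$\phi(t)$ and equals an integrable function of $t$. Integrating in time gives
\eqref{id}. Finally, if $u\in\mc U$ has finite action, then $V(u(T_1))\to0$ as
$T_1\to-\infty$ by (B).
\end{proof}

\subsection*{From static minimizers to optimal paths}

The density argument in \cite{B} selects one element of $\ms F(\rho)$ when
$\rho\notin M^o$. The following version applies to every critical point.

\begin{lemma}\label{l:direct}
Let $\phi\in\ms P(\rho)$. Then $t\mapsto\psi^\phi(t)$, $t\ge0$, is a continuous
path in $\Sigma$, and $v^\phi(t)\in M^o\cap C^\infty$ for $t>0$. Moreover
$u^\phi\in\mc U$ and
\[
I(u^\phi)\le\mc G(\rho,\phi)-\mc G(\bar\rho,\bar\phi)\,.
\]
In particular, if $\phi\in\ms F(\rho)$ then $u^\phi$ is an optimal path to $\rho$.
\end{lemma}

\begin{proof}
Let $J$ correspond to $\phi$ and set $R(r)=r+f(r)J'(r)/J(r)\in[0,1]$. Choose
smooth functions $R^n:[\rho_0,\rho_1]\to(0,1)$ with $R^n(\rho_i)=\rho_i$ and
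$R^n\to R$ in $L^1$. Put
\[
J^n(r)=\lambda_nJ(\rho_0)\exp\int_{\rho_0}^r\frac{R^n(z)-z}{f(z)}\,dz\,.
\]
Since $\mc L(\lambda J)$ is strictly increasing in $\lambda$, we can choose
$\lambda_n\to1$ so that $J^n\in\mc J$ and $\mc L(J^n)=1/\eps$ for large $n$. By
Lemma~\ref{l:hodo}, the corresponding $\phi^n\in\Sigma$ converge to $\phi$, and
the profiles $\rho^n=\mc R(\phi^n)=R^n\circ\theta(\phi^n)\in M^o$ converge to
$\rho$. Moreover $\int s(\rho^n)\,dx=\eps\int s(R^n)(f-J^n)^{-1}dr$ converges to
$\int s(\rho)\,dx$. Hence $\mc G(\rho^n,\phi^n)\to\mc G(\rho,\phi)$.

The solution of \eqref{burgers} with a $C^1$ initial datum satisfying the boundary
conditions belongs to $C([0,T];C^1)$ and depends continuously on the datum. Thus
$\psi^{\phi^n}\to\psi^\phi$ in $C([0,T];C^1)$ for each $T$. By (C),
$\psi^{\phi^n}(t)\in\Sigma$. Lemma~\ref{l:comp} then shows that
$\psi^\phi(t)\in\Sigma$ and that $u^{\phi^n}\to u^\phi$ in $C([-T,0];M)$. By (C)
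we have $u^\phi\in\mc U$, and the bound on $I(u^\phi)$ follows from (C) and the
lower semicontinuity of the action. Finally, $0\le v^\phi\le1$, and the strong
maximum principle for \eqref{adj} gives $0<v^\phi<1$ for $t>0$.
\end{proof}

\subsection*{From optimal paths to static minimizers}

\begin{lemma}\label{l:conv}
If $u$ is an optimal path to $\rho$, then $u=u^\phi$ for some
$\phi\in\ms F(\rho)$.
\end{lemma}

\begin{proof}
Let $j$ be the optimal current and choose $\phi(t)\in\ms F(u(t))$, $t\le0$. By
Theorem~\ref{t:id}, for a.e.\ $t$,
\begin{equation}\label{calib}
j=\eps u_x+f(u)(1-2\eps\phi_x)\,.
\end{equation}

\emph{Step 1: positivity.} By \eqref{calib}, $v(t)=u(-t)$ is a weak solution to
$v_t=\eps v_{xx}+w_x$ with boundary values $\rho_0,\rho_1$, where
$w(t)=(j-\eps u_x)(-t)$ satisfies $|w|\le f(v)$. Since $w$ is bounded,
Duhamel's formula shows that $v$ is continuous on $(0,\infty)\times[0,1]$. Since
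$|w|\le\min\{v,1-v\}$, both $v$ and $1-v$ are non-negative weak solutions of
equations $z_t=(\eps z_x+cz)_x$ with $|c|\le1$. By the parabolic Harnack
inequality \cite{AS}, if such a solution vanishes at an interior point
$(t_0,x_0)$, then it vanishes on $(0,t_0)\times(0,1)$. The boundary values
exclude this. Therefore $u$ is bounded away from $0$ and $1$ on compact subsets
of $(-\infty,0)\times[0,1]$. In particular \eqref{calib} determines $\phi$, which
is thus measurable in $(t,x)$.

\emph{Step 2: first variation.} Set $m=s'(u)$ and $h=m-\phi$. Then
$h\in L^2_{\rm loc}((-\infty,0);H^1_0)$, and \eqref{calib} reads
$j+\eps u_x-f(u)=2\eps f(u)h_x$. Let
$\zeta\in C_c^\infty((-\infty,0)\times(0,1))$ and
$\gamma(t,x)=-\int_0^x\zeta_t(t,z)\,dz$. By Step~1, for small $|\lambda|$ the path
$u+\lambda\zeta$ belongs to $\mc U$, ends at $\rho$, and has the current
$j+\lambda\gamma$. By \eqref{current} and the optimality of $u$, the function
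$\lambda\mapsto\mc A(u+\lambda\zeta,j+\lambda\gamma)$ is minimal at $0$. Step~1
allows us to differentiate under the integral, and we get
\[
\iint\Big\{h_x\,[\gamma+\eps\zeta_x-f'(u)\zeta]-\eps f'(u)h_x^2\,\zeta\Big\}=0\,.
\]
Since $\langle h_x,\gamma\rangle=\langle h,\zeta_t\rangle$, in the sense of
distributions
\begin{equation}\label{ht}
h_t=-\eps h_{xx}-f'(u)\,h_x(1+\eps h_x)\,.
\end{equation}
On the other hand, the chain rule gives
$-\iint m\zeta_t=\iint j\,[\zeta/f(u)]_x$. By \eqref{calib} we have
$j/f(u)=1+\eps m_x-2\eps\phi_x$, so that
\begin{equation}\label{mt}
m_t=-\eps m_{xx}+2\eps\phi_{xx}-f'(u)\,m_x(1+\eps m_x-2\eps\phi_x)\,.
\end{equation}
All the products in \eqref{ht} and \eqref{mt} are locally integrable.
Subtracting,
\[
\phi_t=\eps\phi_{xx}-(1-2u)\,\phi_x(1-\eps\phi_x)\,.
\]

\emph{Step 3: conclusion.} Insert $u=\mc R(\phi)$ in the last equation. We find
that $\psi(t)=\phi(-t)$ solves \eqref{psi} in the sense of distributions. By (A),
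$\psi_x$ and $\psi_{xx}$ are bounded, hence so is $\psi_t$. After a modification
on a null set of times, $\psi$ is therefore Lipschitz on
$[0,\infty)\times[0,1]$. By Lemma~\ref{l:comp}, $\psi(t)\in\ms F(u(-t))$ for every
$t\ge0$. In particular $\psi(0)\in\ms F(\rho)$. The function $\theta(\psi)$ is a
bounded weak solution of \eqref{burgers} with locally square integrable space
derivative, and such solutions are unique by the usual energy estimate. Thus
$\psi=\psi^{\psi(0)}$ and $u(-t)=\mc R(\psi(t))=u^{\psi(0)}(-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bij}]
We first observe that $v$ determines $\psi$ locally in time. Indeed, suppose that
$0<v<1$ solves \eqref{adj} on an open time interval with two functions
$\psi^1,\psi^2$ having the same boundary values. Then
$[f(v)(\psi^1-\psi^2)_x]_x=0$. Multiplying by $\psi^1-\psi^2$ and integrating, we
get $\psi^1=\psi^2$. Hence $\phi\mapsto u^\phi$ is injective, and (i) follows from
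Lemmata~\ref{l:direct} and~\ref{l:conv}.

To prove (ii), fix $\tau>0$ and $\phi'\in\ms F(u^\phi(-\tau))$. Consider the path
equal to $u^{\phi'}(t+\tau)$ for $t\le-\tau$ and to $u^\phi(t)$ for
$t\in[-\tau,0]$. By Theorem~\ref{t:id},
$I_{[-\tau,0]}(u^\phi)=V(\rho)-V(u^\phi(-\tau))$, so this path is optimal. By (i)
it equals $u^{\tilde\phi}$ for some $\tilde\phi$. By the observation above,
$\psi^{\tilde\phi}$ coincides with $\psi^\phi$ on $(0,\tau)$ and with
$\psi^{\phi'}(\cdot-\tau)$ on $(\tau,\infty)$. Its continuity at $\tau$ gives
$\phi'=\psi^\phi(\tau)$.
\end{proof}

\section{The phase transition}

We prove here Theorem~\ref{t:crit}. Its first assertion is contained in
Lemma~\ref{l:scale}. In view of Theorem~\ref{t:bij}, the others are statements
about the sets $\ms P(\rho)$ and $\ms F(\rho)$.

\subsection*{Uniqueness down to the critical viscosity}

\begin{proof}[Proof of Theorem~\ref{t:crit} (i)]
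Assume first that $\eps>\ec$. By Lemma~\ref{l:hodo} and \eqref{ec}, the form
$D_\phi$ is positive definite for every $\phi\in\Sigma$. Let $p$ be a zero of
$\Phi_\eps(\rho,\cdot)$, and let $h=\partial_p\phi$, where $\phi$ solves
\eqref{shoot}. Then $h$ solves the Euler--Lagrange equation of $D_\phi$, with
$h(0)=0$ and $h_x(0)>0$. If $h(x_0)=0$ for some $x_0\in(0,1]$, then
$D_\phi(h\mathbf 1_{[0,x_0]})=0$, which is impossible. Thus
$\partial_p\Phi_\eps=h(1)>0$ at every zero. By Lemma~\ref{l:shoot} there is
exactly one zero $p_*$, and
\begin{equation}\label{sign}
(p-p_*)\,\Phi_\eps(\rho,p)\ge0\qquad\text{for all }p\in\bb R\,.
\end{equation}

Let now $\eps=\ec$. Let $p_*$ be any zero of $\Phi_{\ec}(\rho,\cdot)$, and let
$J\in\mc J$ correspond to the associated critical point. For $\lambda\in(0,1)$
the function $\lambda J$ determines a viscosity $\eps_\lambda\in(\ec,\eps_0)$, a
profile $\rho^\lambda\in M$, and a zero $p_\lambda$ of
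$\Phi_{\eps_\lambda}(\rho^\lambda,\cdot)$. By Lemma~\ref{l:hodo},
$(\eps_\lambda,\rho^\lambda,p_\lambda)\to(\ec,\rho,p_*)$ as $\lambda\uparrow1$.
Hence \eqref{sign} holds at $\eps=\ec$ for every zero $p_*$. If there were two
zeros, $\Phi_{\ec}(\rho,\cdot)$ would vanish on the interval between them,
contrary to Lemma~\ref{l:shoot}.
\end{proof}

\subsection*{Non-uniqueness below the critical viscosity}

\begin{proof}[Proof of Theorem~\ref{t:crit} (ii)]
Let $\eps<\ec$ and suppose that $\ms F(\rho)$ is a singleton for every
$\rho\in M^o\cap C^\infty$. By Lemma~\ref{l:scale} there is $\phi\in\Sigma$ such
that $\phi\notin\ms F(\mc R(\phi))$. Let $\psi=\psi^\phi$ and $v=v^\phi$, extended
by $\psi(\infty)=\bar\phi$ and $v(\infty)=\bar\rho$. By Lemmata~\ref{l:comp}
and~\ref{l:direct}, the set
\[
\mc T:=\{t\in[0,\infty]:\psi(t)\in\ms F(v(t))\}
\]
is closed. It contains $\infty$ and does not contain $0$. We show that it is
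open, which contradicts the connectedness of $[0,\infty]$.

Fix $t_0\in\mc T$, so that $t_0>0$. Let $\chi(x)=\sin\pi x$ and
$X=\{h\in H^1_0:\langle\chi,h\rangle=0\}$. The form $D_{\psi(t_0)}$ is
non-negative. It can vanish only on multiples of its first eigenfunction, which
has constant sign and so does not belong to $X$. Being a compact perturbation of
a coercive form, $D_{\psi(t_0)}$ is coercive on $X$. Hence there is a ball $U$ in
$C^1$, centered at $\psi(t_0)$, such that $0<\eps\tilde\phi_x<1$ and
$D_{\tilde\phi}$ is positive definite on $X$ for all $\tilde\phi\in U$.

For $(t,\alpha)$ close to $(t_0,0)$, the profile $v(t)+\alpha\chi$ belongs to
$M^o\cap C^\infty$. Let $\phi^{t,\alpha}$ be the unique element of
$\ms F(v(t)+\alpha\chi)$. By Lemma~\ref{l:comp} it is continuous in $(t,\alpha)$,
and $\phi^{t_0,0}=\psi(t_0)$. Choose $\beta>0$ such that $\psi(t)$ and
$\phi^{t,\alpha}$ belong to $U$ for $|\alpha|\le\beta$ and $t$ close to $t_0$.

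The functional $\mc G(v(t)+\alpha\chi,\cdot)$ differs from
$\mc G(v(t),\cdot)-\alpha\langle\chi,\cdot\rangle$ by a constant. For
$\alpha\ne0$ we have $\phi^{t_0,\alpha}\ne\psi(t_0)$, because their images under
$\mc R$ differ. Therefore
\[
0<\mc G(v(t_0),\phi^{t_0,\alpha})-\mc G(v(t_0),\psi(t_0))
\le\alpha\,\langle\chi,\phi^{t_0,\alpha}-\psi(t_0)\rangle\,.
\]
By continuity, for $t$ close to $t_0$ the quantity
$\langle\chi,\phi^{t,\alpha}-\psi(t)\rangle$ is negative at $\alpha=-\beta$ and
positive at $\alpha=\beta$. Thus $h:=\phi^{t,\alpha}-\psi(t)$ belongs to $X$ for
some $\alpha\in(-\beta,\beta)$.

The function $\lambda\mapsto\mc G(v(t),\psi(t)+\lambda h)$ has derivative $0$ at
$\lambda=0$ and derivative $\alpha\langle\chi,h\rangle=0$ at $\lambda=1$. By the
choice of $U$, it is strictly convex on $[0,1]$ unless $h=0$. Hence
$\phi^{t,\alpha}=\psi(t)$. Applying $\mc R$ we get $\alpha=0$, so that
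$t\in\mc T$.
\end{proof}

\subsection*{The inviscid limit}

In \cite{B} two minimizers are produced by balancing two wells of the inviscid
functional with the intermediate value theorem. To balance $n$ wells we use the
Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}. It states that closed subsets
$C_1,\dots,C_n$ of the simplex $\{\alpha\in[0,1]^n:\sum\alpha_i=1\}$ have a common
point, provided each $\alpha$ belongs to some $C_i$ with $\alpha_i>0$.

\begin{proof}[Proof of Theorem~\ref{t:crit} (iii)]
The finiteness of $N(\eps)$ follows from Lemma~\ref{l:shoot}.

Let $\mc G_0$ be obtained from $\mc G_\eps$ by dropping the term $s(\eps\phi_x)$
and the constraint on $\phi_x$. By \cite[Corollary 6.2]{B},
$\mc G_\eps(\rho,\cdot)$ $\Gamma$-converges on $\mc F$ to $\mc G_0(\rho,\cdot)$ as
$\eps\downarrow0$. The limit is strictly concave. Its minimizers are therefore
extreme points of $\mc F$, that is, steps
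$\phi^{(y)}=\phi_0+\Delta\mathbf 1_{[y,1]}$. A direct computation gives
\[
\mc G_0(\rho,\phi^{(y)})=\mc G_0(\rho,\phi^{(0)})+\Delta\int_0^y(\rho-A)\,dx\,,\qquad
A:=\frac1\Delta\int_{\phi_0}^{\phi_1}[1-\theta(z)]\,dz\in(0,1)\,.
\]

Fix $n$. Let $w_1,\dots,w_n\ge0$ be translates of one smooth function, with
disjoint supports in $(0,1)$, such that $w_i$ has a unique maximum point $y_i$
and $|w_i'|\le\min\{A,1-A\}$. For $\alpha$ in the simplex set
$\rho^\alpha=A-\sum\alpha_iw_i'\in M$. The minimizers of
$\mc G_0(\rho^\alpha,\cdot)$ are the $\phi^{(y_i)}$ for which $\alpha_i$ is
maximal.

Let $U_i\subset\mc F$ be disjoint closed neighborhoods of the $\phi^{(y_i)}$, and
let $C_i$ be the set of $\alpha$ such that $\ms F_\eps(\rho^\alpha)$ meets $U_i$.
These sets are closed by Lemma~\ref{l:comp}. Suppose that $\eps_m\to0$,
$\alpha^m\to\alpha$, and $\phi^m\in\ms F_{\eps_m}(\rho^{\alpha^m})$. Since
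$\rho^{\alpha^m}\to\rho^\alpha$ uniformly, the $\Gamma$-convergence implies that
every limit point of $\{\phi^m\}$ in $\mc F$ minimizes
$\mc G_0(\rho^\alpha,\cdot)$. It is thus some $\phi^{(y_i)}$ with
$\alpha_i\ge1/n$. By compactness, the sets $C_i$ satisfy the hypothesis of the
lemma for all small $\eps$. At a common point $\alpha$, the set
$\ms F_\eps(\rho^\alpha)$ has at least $n$ elements.
\end{proof}

\section{Estimates of the critical viscosity}

We prove here Theorem~\ref{t:est}. We shall use the particle-hole symmetry
$J(r)\mapsto J(1-r)$. It replaces $(\rho_0,\rho_1)$ by $(1-\rho_1,1-\rho_0)$ and
preserves $\delta$, $\Delta$, $\mc L$, and stability.

\subsection*{Lower bound}

Let $J$ be a minimizer for \eqref{ec}, let $L=1/\ec$, and let $\phi$ be the
corresponding critical point at viscosity $\ec$. In this subsection primes denote
derivatives in $y=x/\ec\in[0,L]$. Set $F=\theta(\phi)$, $G=\phi'\in(0,1)$, and
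\[
a:=1-\frac{J(F)}F=F+G(1-F)\,,\qquad b:=\frac{J(F)}{1-F}=F-GF\,.
\]
Then $b<F<a$, $a-b=G$, and $F'=f(F)G=F(a-F)$. Since $J\in\mc J$, the functions $a$
and $b$ are Lipschitz and non-decreasing.

By Lemma~\ref{l:scale} the lowest eigenvalue of \eqref{D} is zero. Hence there is
a solution of
\[
\xi'=f(G)\,\eta\,,\qquad\eta'=-f(F)\,\xi
\]
with $\xi>0$ on $(0,L)$ and $\xi(0)=\xi(L)=0$. The function $\eta$ is strictly
decreasing and vanishes at a single point $y_0\in(0,L)$. For $y\ne y_0$ define
\[
Z:=F-f(F)\,\xi/\eta\,.
\]
Then $Z(0)=\rho_0$, $Z(L)=\rho_1$, $Z<F$ on $(0,y_0)$, $Z>F$ on $(y_0,L)$, and
$Z(y_0\pm)=\pm\infty$. The particle-hole symmetry reverses $y$ and replaces
$(F,a,b,Z)$ by $(1-F,1-b,1-a,1-Z)$.

\begin{lemma}\label{l:ric}
The function $Z$ solves the Riccati equation
\begin{equation}\label{ric}
Z'=-(Z-a)(Z-b)\,.
\end{equation}
Let $y_1$ be the first point after $y_0$ at which $Z=\rho_1$. Then $y_1<L$ and
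$a<\rho_1$ on $[0,y_1]$.
\end{lemma}

\begin{proof}
The function $z=Z-F=-f(F)\xi/\eta$ satisfies
\begin{equation}\label{z}
z'=(1-2F)Gz-f(F)f(G)-z^2\,.
\end{equation}
Adding $F'=f(F)G$ we get $Z'=-[z-G(1-F)]\,[z+GF]$, which is \eqref{ric}.

At $y=L$ we have $b<Z<a$, so that $Z'(L)>0$ and $y_1<L$. Suppose that
$a(y_1)\ge\rho_1$. Then on $[y_1,L]$
\[
(Z-\rho_1)'+(Z-b)(Z-\rho_1)=(a-\rho_1)(Z-b)\ge0\,,
\]
with strict inequality near $L$. This gives $Z(L)>\rho_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}: the bound $\delta/\ec>4$]
Let $c=[a(y_0)+b(y_0)]/2$. By Lemma~\ref{l:ric}, $c<\rho_1$, and $Z>a>b$ on
$(y_0,y_1]$. On this interval the monotonicity of $a$ and $b$ gives
\[
-Z'\le[Z-a(y_0)]\,[Z-b(y_0)]\le(Z-c)^2\,,
\]
that is, $[1/(Z-c)]'\le1$. Hence $L-y_0>y_1-y_0\ge1/(\rho_1-c)$. By symmetry,
$c>\rho_0$ and $y_0>1/(c-\rho_0)$. Adding, we get $L>4/\delta$.
\end{proof}

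\begin{proof}[Proof of Theorem~\ref{t:est}: the bound $\delta/\ec>\Delta$]
On $[0,y_1]$ consider
\[
K:=\frac{Z-F}{F(Z-a)}=\frac1F\;\frac{f(F)\xi}{f(F)\xi+(a-F)\eta}\,.
\]
The last denominator is positive on $[0,y_0]$. On $(y_0,y_1]$ it equals
$-\eta(Z-a)$, which is positive by Lemma~\ref{l:ric}. Thus $K$ is non-negative and
Lipschitz. By \eqref{ric} and \eqref{z}, almost everywhere
\[
\frac{K'}K=\frac{z'}z-(a-F)+(Z-b)+\frac{a'}{Z-a}
=-\frac{f(F)f(G)}z+\frac{a'}{Z-a}\,.
\]
Since $1-FK=-G(1-F)/(Z-a)$, this reads
\[
K'=(1-G)(1-FK)+\frac{a'K}{Z-a}\le1+\frac{a'K}{Z-a}\,.
\]
Therefore
\[
\big[(\rho_1-a)K\big]'\le\rho_1-a+a'K\,\frac{\rho_1-Z}{Z-a}\le\rho_1-a\,,
\]
because $Z<a<\rho_1$ before $y_0$, while $Z\ge\rho_1>a$ on $(y_0,y_1]$.

The function $(\rho_1-a)K$ vanishes at $0$ and equals $\rho_1/F(y_1)-1$ at $y_1$.
Hence
\[
\int_0^{y_1}(\rho_1-a)\,dy\ge\log\frac{\rho_1}{F(y_1)}
=\int_{y_1}^L(a-F)\,dy>\int_{y_1}^L(a-\rho_1)\,dy\,.
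\]
Thus $\int_0^L(\rho_1-a)\,dy>0$ and, by symmetry, $\int_0^L(b-\rho_0)\,dy>0$.
Adding, we get $\delta L>\int_0^LG\,dy=\Delta$.
\end{proof}

\subsection*{Upper bound}

We test \eqref{ec} with piecewise linear functions. By \eqref{RJ} they correspond
to profiles $\rho$ equal to $1$ on an initial interval and to $0$ afterwards.
Profiles with a single jump were used in \cite{BKP} to exhibit multiple
extremals in another model.

From now on $0<b<a<1$ are constants. Set $g=a-b$ and $\mu=b/(1-g)$, so that
\begin{equation}\label{rel}
a-\mu=g(1-\mu)\,,\qquad\mu-b=g\mu\,,\qquad1-a=(1-g)(1-\mu)\,.
\end{equation}
Assume that $\rho_0<\mu<\rho_1$ and let
\[
J(r)=\min\{(1-a)r,\;b(1-r)\}=(1-g)\min\{(1-\mu)r,\;\mu(1-r)\}\,.
\]
Then $J\in\mc J$, and $f-J$ equals $r(a-r)$ for $r\le\mu$ and $(1-r)(r-b)$ for
$r\ge\mu$. Let $L_-$ and $W_-$ be the integrals of $1/(f-J)$ and $J/(f-J)^2$ over
$[\rho_0,\mu]$. Let $L_+$ and $W_+$ be the same integrals over $[\mu,\rho_1]$. By
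partial fractions,
\begin{equation}\label{LW}
aL_-=\log\frac{\mu(a-\rho_0)}{\rho_0(a-\mu)}\,,\qquad
W_-=\frac{1-a}a\Big[L_-+\frac1{a-\mu}-\frac1{a-\rho_0}\Big]\,.
\end{equation}
The formulas for $L_+$ and $W_+$ are obtained by replacing $(a,\mu,\rho_0)$ with
$(1-b,1-\mu,1-\rho_1)$.

\begin{lemma}\label{l:tent}
If $1/W_-+1/W_+\le g$, then $J$ is unstable, so that $1/\ec\le L_-+L_+$.
\end{lemma}

\begin{proof}
Let $G=1-J/f$, a function of $r$. Then $G(\mu)=g$ and
$fG'/(1-G)=\mathbf 1_{\{r>\mu\}}-r$. For $Y\in H^1_0([\rho_0,\rho_1])$, an
integration by parts gives
\[
Q_J(GY)=\int\Big[\frac{fG^2(Y')^2+fG'\,(GY^2)'}{1-G}-GY^2\Big]dr
=\int\frac{(f-J)^2}J\,(Y')^2\,dr-g\,Y(\mu)^2.
\]
The minimum of the last integral under the condition $Y(\mu)=1$ is
$1/W_-+1/W_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}: the bound $\delta/\ec\le4+6\Delta$]
Let $\mu=(\rho_0+\rho_1)/2$ and $\ell=\delta/2$. As $g$ varies in $(0,1)$,
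$\mc L(J)$ takes all values in $(\Delta,\infty)$. Choose $g$ such that
$\mc L(J)=(4+6\Delta)/\delta$. Since $f-J\ge gf$, we have $\mc L(J)\le\Delta/g$,
whence $g\le\ell/2$.

Set $\kappa=a-\mu\le\ell/2$, $k_-=\log(\mu/\rho_0)$, and
\[
B_-=L_--\frac1{\ell+\kappa}\,,\qquad
X_-=1+\kappa B_-=\kappa L_-+\frac{\ell}{\ell+\kappa}\,.
\]
Define $k_+,B_+,X_+$ symmetrically. By \eqref{rel} and \eqref{LW},
\[
\frac{1-g}{g\,W_-}=\frac a{X_-}=a-g(1-\mu)\,\frac{aB_-}{X_-}\,.
\]
Add the symmetric identity and use $a+1-b=1+g$. The condition in
Lemma~\ref{l:tent} becomes
\begin{equation}\label{cond}
(1-\mu)\,\frac{aB_-}{X_-}+\mu\,\frac{(1-b)B_+}{X_+}\ge2\,.
\end{equation}

We claim that
\begin{equation}\label{claim}
aB_-/X_-\ge\mu\,(L_--1/\ell)-2k_-\,.
\end{equation}
Note that $aL_-=k_-+\log(1+\ell/\kappa)\ge\log3>1$. If $B_-<0$, the bound
$X_-\ge\ell/(\ell+\kappa)$ gives
\[
\frac{aB_-}{X_-}\ge aL_--\frac\mu\ell+\frac\kappa\ell\,(aL_--1)
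\ge\mu\Big(L_--\frac1\ell\Big)\,.
\]
Suppose that $B_-\ge0$. On $[0,\infty)$ the function
$t\mapsto\kappa t^2/(1+\kappa t)$ is increasing, with slope at most one. Using
$B_-\le L_-$, $\log^2(1+t)\le t$, and $\ell/a\le\ell/\mu\le k_-$, we get
\[
B_--\frac{B_-}{X_-}=\frac{\kappa B_-^2}{1+\kappa B_-}
\le\frac{k_-}a+\frac{\kappa}{a^2}\log^2\Big(1+\frac\ell\kappa\Big)
\le\frac{2k_-}a\,.
\]
Thus $aB_-/X_-\ge\mu B_--2k_-$, and \eqref{claim} follows.

We have $\delta\le2\min\{\mu,1-\mu\}$ and $k_-+k_+\le\Delta$. By \eqref{claim} and
its symmetric version, the left hand side of \eqref{cond} is at least
\[
f(\mu)\Big[\mc L(J)-\frac4\delta-\frac{2k_-}\mu-\frac{2k_+}{1-\mu}\Big]
\ge\frac{2\Delta f(\mu)}\delta\,.
\]
Since $1/f$ is convex, $\Delta\ge\delta/f(\mu)$. This proves \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}: conclusion]
It remains to show that $\delta/\ec\le\Delta+O(\log\Delta)$ for large $\Delta$.
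All the implicit constants and thresholds below are universal. By symmetry we may
assume $\rho_0\le1-\rho_1$. Then $k:=\log(\rho_1/\rho_0)$ satisfies
$\Delta/2\le k\le\Delta$.

We shall choose $\rho_0<b<a<\rho_1$. Set $\omega=\log[(1-a)/(1-\rho_1)]$, so that
$0<\omega\le\Delta-k\le k$. From \eqref{rel} and \eqref{LW} we get
\begin{equation}\label{crude}
\begin{aligned}
&\log\frac b{\rho_0}\le aL_-\le k+\log\frac b{g(1-a)}\,,
&\qquad& W_-\ge\frac{1-a}a\,L_-\,,\\
&\omega\le(1-b)L_+\le\omega+\log\frac1{gb}\,,
&& W_+\ge\frac b{1-b}\,L_+\,.
\end{aligned}
\end{equation}

\emph{Case 1: $1-\rho_1<1/k$.} Take $a=1-e^{16}/k$, so that $\omega\ge16$, and
$b=4/\omega\in[4/k,1/4]$. For large $k$ we have $g\ge1/2$ and
$\log(b/\rho_0)\ge k/2$. By \eqref{crude}, $W_\pm\ge4$, so that
Lemma~\ref{l:tent} applies. Again by \eqref{crude},
\[
\frac\delta\ec\le L_-+L_+\le\frac{k+\log k}{1-e^{16}/k}
+\frac{\omega+\log\omega}{1-4/\omega}\le\Delta+O(\log\Delta)\,.
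\]

\emph{Case 2: $1-\rho_1\ge1/k$.} Take
\[
\tau=\frac{64\rho_1}k\,,\qquad a=\rho_1-\tau\,,\qquad
g=\frac{2a}{\sqrt{k(1-a)}}\,,\qquad b=a-g\,.
\]
For large $k$ we have $64/k\le1-a\le65(1-\rho_1)$ and $\tau\le g\le a/4$. Hence
$b\ge3a/4\ge\rho_1/2$ and $\log(b/\rho_0)\ge k/2$. By \eqref{crude},
$W_-\ge(1-a)k/(2a^2)=2/g^2$. Splitting the integral defining $W_+$ at $r=a$ and
using \eqref{rel},
\[
\begin{split}
W_+&\ge\frac b{1-\mu}\Big[\frac1{g\mu}-\frac1g\Big]
+\frac b{1-a}\Big[\frac1g-\frac1{g+\tau}\Big]\\
&\ge\frac{1-g}g+\frac{b\tau}{2(1-a)g^2}
=\frac1g-1+\frac{8b\rho_1}{a^2}\ge\frac1g+1\,.
\end{split}
\]
Thus $1/W_-+1/W_+\le g^2/2+g/(1+g)\le g$, and Lemma~\ref{l:tent} applies. The same
splitting gives
\[
L_+\le\frac{a-\mu}{(1-a)(\mu-b)}+\frac\tau{(1-\rho_1)g}
\le\frac1b+\frac{65\,\tau}{(1-a)g}\le\frac2{\rho_1}+O(1)\,.
\]
Finally $b/[g(1-a)]\le k$. Since $\delta\le\rho_1$, \eqref{crude} yields
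\[
\frac\delta\ec\le\rho_1(L_-+L_+)\le\frac{k+\log k}{1-64/k}+O(1)
\le\Delta+O(\log\Delta)\,.\qedhere
\]
\end{proof}

\end{document}
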